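# Crossings of a random set partition from a card shuffle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the number of crossings of a uniform random set partition is asymptotically normal, a theorem of Chern, Diaconis, Kane and Rhoades. We generate the partition by random-to-top shuffles of a deck of random size. The number of crossings is then the sum of the depths of the drawn cards, minus a quadratic in the deck size, plus a small explicit remainder. Given the deck size, the depths are i.i.d. The same identity gives the mean and the variance.

## 1. Introduction

An *arc* of a partition of $[n]=\{1,\dots,n\}$ is a pair $i<j$ of consecutive elements of one block. A *crossing* is a pair of arcs $(i,j),(i',j')$ with $i<i'<j<j'$. Let $B_n$ be the number of partitions of $[n]$. Let $\alpha\sim\log n$ be the positive solution of $\alpha e^\alpha=n+1$.

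**Theorem 1.** *Let $X$ be the number of crossings of a uniform random partition of $[n]$. As $n\to\infty$,*

$$
\mathbb E X=\frac{2\alpha-5}{4\alpha^2}\,n^2+\frac n2+O\Big(\frac n\alpha\Big),\qquad
\operatorname{Var}X=\frac{3\alpha^2-22\alpha+56}{9\alpha^3(\alpha+1)}\,n^3+O\Big(\frac{n^2}\alpha\Big),
$$

*and $(X-\mathbb EX)/\sqrt{\operatorname{Var}X}$ converges in distribution to $\mathcal N(0,1)$.*

This is the main theorem of [1] (Theorem 1.3 there), with one correction. The mean printed in [1] omits the term $n/2$, which is forced by the exact formula (8) below.

### Previous results

Kasraoui found the exact mean [4]. In [5] he derived the variance from a generating function, proved normality for partitions into $k$ blocks with $2\le k\le n/(2\log n)$, and conjectured normality for uniform partitions. I know of two proofs of the conjecture.

- **Chern, Diaconis, Kane and Rhoades [1]** start from Stam's urn model [6]. They analyse a second statistic, the dimension index, by a coupon-collector argument. They then resample the partition given its block minima and maxima, apply a conditional central limit theorem to an array with random parameters, and estimate its random mean and variance. The moments of $X$ are quoted from [2], where they come from a structure theorem and computed coefficients.
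- **Féray [3]** proves the more general result that the count of any arc pattern is asymptotically normal. He uses weighted dependency graphs, bounds on joint cumulants of all orders, and a separate lower bound on the variance.

### What is new

The new ingredient is the exact identity of Lemma 3. It realises $X$ as

$$
X=M(u_1+\dots+u_n)-\tfrac54M^2+\text{a negligible remainder},
$$

where $M$ is Stam's random number of urns and the $u_j$ are i.i.d. uniform variables independent of $M$. The limit law then comes from the ordinary i.i.d. central limit theorem and the normality of $M$. The dimension index, the coupon collector, resampling, triangular arrays and cumulants are not needed. The identity also gives both moments by hand, without generating functions.

No result on set partitions or Bell numbers is assumed. We use only textbook tools: the central limit theorem, Slutsky's lemma, the method of moments, Stirling's series and Euler–Maclaurin summation. The appendix proves the two other theorems of [1], on the dimension index and on levels. It is not used for Theorem 1.

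Several ingredients are known. Lemma 2 is Stam's, and its use for this problem is the idea of [1]. Lemma 5 is a routine case of Laplace's method, and the normality in it goes back to Harper [7]. Random-to-top shuffles are linked to set partitions in, for example, [8]. The arc count in Lemma 3 is closely related to the intertwining number of Ehrenborg and Readdy [9]; see also [10].

### Notation

Put

$$
m=\frac n\alpha,\qquad s^2=\frac{n}{\alpha(\alpha+1)}.
$$

Then $s\sqrt n\le m$ and $s\sqrt n\sim m$. The fluctuations of $X$ will have order $m\sqrt n$. Both $n$ and $m^{3/2}$ are $o(m\sqrt n)$.

## 2. The shuffle

Choose $M\ge1$ with $\mathbb P(M=k)=c_nk^n/k!$, where $c_n$ is the normalising constant. Independently, let $u_1,\dots,u_n$ be i.i.d. uniform on $[0,1)$, and put $U_j=\lfloor Mu_j\rfloor$.

Take an ordered deck of $M$ cards. At step $j=1,\dots,n$, draw the card that has exactly $U_j$ cards above it and put it on top. Call this card $w_j$. Given $M$, each draw is uniform whatever the current order, so $w_1,\dots,w_n$ are i.i.d. uniform.

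Let $\pi$ be the partition of $[n]$ in which $i$ and $j$ share a block exactly when $w_i=w_j$. Let $K$ be its number of blocks, and let $Z=M-K$ be the number of cards never drawn.

**Lemma 2 (Stam).** *The partition $\pi$ is uniform, and $Z$ is Poisson with mean $1$ and independent of $\pi$.*

*Proof.* If $p$ has $k$ blocks, there are $(k+z)!/z!$ ways to give its blocks distinct cards from a deck of $k+z$. Hence

$$
\mathbb P(\pi=p,\ Z=z)=c_n\frac{(k+z)^n}{(k+z)!}\cdot\frac{(k+z)!/z!}{(k+z)^n}=\frac{c_n}{z!}.\qquad\square
$$

In particular $c_n=1/(eB_n)$, so $\mathbb EM^r=B_{n+r}/B_n$ for integers $r>-n$.

From now on $X=\operatorname{cr}(\pi)$ is the number of crossings of $\pi$. Call two blocks *separated* if one lies entirely to the left of the other. Let $N=N(\pi)$ be the number of unordered separated pairs. Define

$$
T=\sum_{j=1}^nU_j-\frac52\binom M2,\qquad R=N+2KZ+\frac52\binom Z2 .
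$$

**Lemma 3 (key identity).** *We have*

$$
X=T+R-\xi, \tag{1}
$$

*where $\mathbb E[\xi\mid M,\pi]=0$ and $\mathbb E[\xi^2\mid M,\pi]=\sum_{i=Z+1}^{M}(i^2-1)/12$.*

*Proof.* Every $j\in[n]$ is either the right end of an arc or the minimum of a block. We sum $U_j$ over each kind.

*Right ends.* Let $(i,j)$ be an arc. Just before step $j$, the cards above $w_j$ are those drawn strictly between times $i$ and $j$. Represent each by the time $x$ of its last draw before $j$. Thus $U_j$ counts the $x$ with $i<x<j$ such that either

- $x$ starts an arc that ends after $j$, or
- $x$ is the maximum of its block.

Summed over all arcs $(i,j)$, the first case counts each crossing once.

For the second case, take blocks $C,C'$ with $\max C<\max C'$. No arc of $C$ passes over $\max C'$. Exactly one arc of $C'$ passes over $\max C$, unless the blocks are separated, in which case none does. So the right ends contribute

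$$
X+\binom K2-N .
$$

*Minima.* Let $j$ be the $(r+1)$st block minimum, where $0\le r<K$. The $r$ cards drawn so far are on top. So $U_j=r+I_r$, where $I_r\in\{0,\dots,M-r-1\}$ is the number of undrawn cards above $w_j$.

Given $(M,\pi)$, the cards of the successive blocks are a uniform sample without replacement, and the undrawn cards keep their initial order. Hence the $I_r$ are conditionally independent and uniform. Their means add up to $\frac12\binom K2+\frac12KZ$. Let $\xi$ be their centred sum, which has the stated conditional moments. The minima contribute

$$
\frac32\binom K2+\frac12KZ+\xi .
$$

Add the two contributions and use $\binom M2=\binom K2+KZ+\binom Z2$. $\square$

To control $N$ we cut an arc. Let $A=n-K$ be the number of arcs of $\pi$. Deleting an arc $\gamma$ splits one block in two and leaves all other arcs unchanged. Call the resulting partition $\pi-\gamma$.

**Lemma 4.** *For every function $F$ on partitions of $[n]$,*

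$$
\mathbb E[N\,F(\pi)]=\mathbb E\sum_{\gamma\text{ arc of }\pi}F(\pi-\gamma).
$$

*In particular, $\mathbb EN=\mathbb EA\le n$.*

*Proof.* Deleting the marked arc is a bijection from partitions with a marked arc to partitions with a marked separated pair. Its inverse merges the pair. Since $\pi$ is uniform, the identity follows. $\square$

## 3. The size of the deck

**Lemma 5.** *Let $Y=(M-m)/s$ and let $G$ be standard normal. For each fixed integer $r\ge0$, the difference $\mathbb EY^r-\mathbb EG^r$ is $O(n^{-1/2})$, and it is $O(1/n)$ if $r$ is even. In particular, $Y\to G$ in distribution.*

*Proof.* Put

$$
\phi(x)=n\log x-\log\Gamma(x+1),\qquad h(y)=\phi(m+sy)-\phi(m).
$$

Then $h$ is concave, and $\mathbb P(Y=y)$ is proportional to $e^{h(y)}$ on the points $y=(k-m)/s$, $k\ge1$.

We have $\log m=\alpha+O(1/n)$ and $s/m\le n^{-1/2}$. Stirling's series for the derivatives of $\log\Gamma$ therefore gives

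$$
h'(0)=s\big(\alpha-\log m+O(1/m)\big)=O(n^{-1/2}),
$$

$$
h''(0)=-s^2\Big(\frac{\alpha+1}m+O(m^{-2})\Big)=-1+O(1/n).
$$

It also gives $h^{(k)}(y)=O(ns^k/m^k)=O(n^{1-k/2})$ for $k=3,4$ and $|y|\le n^{1/6}$. By Taylor's theorem, in this range

$$
e^{h(y)}=e^{-y^2/2}\Big(1+\rho(y)+O\Big(\frac{1+y^6}n\Big)\Big),
$$

where $\rho(y)=h'(0)y+h'''(0)y^3/6$ is odd and has coefficients $O(n^{-1/2})$.

Since $h(0)=0$ and $h(\pm n^{1/6})=-\frac12n^{1/3}+O(1)$, concavity gives $h(y)\le-|y|$ for $|y|>n^{1/6}$ and large $n$. So the tails contribute less than any power of $1/n$.

By Euler–Maclaurin summation, a Riemann sum of mesh $1/s$ over the whole line, for a fixed polynomial times $e^{-y^2/2}$, differs from the integral by $O(s^{-4})=O(1/n)$. Hence

$$
\frac1{s\sqrt{2\pi}}\sum_y y^re^{h(y)}=\mathbb EG^r+\mathbb E[G^r\rho(G)]+O(1/n).
$$

The middle term is $O(n^{-1/2})$, and it vanishes for even $r$. Divide by the case $r=0$. $\square$

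Since $M=m(1+Ys/m)$, and $M=K+Z$ with independent summands, it follows that for fixed $r\ge1$

$$
\mathbb EM^r=m^r\big(1+O(1/n)\big),\qquad \operatorname{Var}K\le\operatorname{Var}M=O(m^2/n). \tag{2}
$$

Now let $g(x)=(an+b)x+cx^2$, where $a,b,c$ are constants. Then $g(M)-g(m)=g'(m)sY+cs^2Y^2$, so

$$
\frac{g(M)-g(m)}{m\sqrt n}=aY+o_P(1), \tag{3}
$$

where $o_P(1)$ tends to $0$ in probability. Lemma 5 gives $\operatorname{Var}Y=1+O(1/n)$, $\operatorname{Cov}(Y,Y^2)=O(n^{-1/2})$ and $\operatorname{Var}(Y^2)=O(1)$. Hence

$$
\operatorname{Var}g(M)=(an+2cm)^2s^2+O(m^2), \tag{4}
$$

because the error terms have orders $ns^2$, $\sqrt n\,s^3$ and $s^4$, each of which is $O(m^2)$.

## 4. Proof of Theorem 1

Put $f(x)=\frac12nx-\frac54x(x-1)$. Given $M$, the $U_j$ are i.i.d. uniform on $\{0,\dots,M-1\}$. So

$$
\mathbb E[T\mid M]=f(M)-\frac n2,\qquad \operatorname{Var}(T\mid M)=\frac{n(M^2-1)}{12}. \tag{5}
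$$

Lemmas 2–4 and (2) give

$$
\mathbb ER=n+\mathbb EK+\frac54,\qquad \mathbb E\xi^2=\frac{m^3}{36}+O(m^2). \tag{6}
$$

### The limit law

Since $R\ge0$, (6) gives $\mathbb E|R-\xi|=O(n+m^{3/2})=o(m\sqrt n)$. Replacing every $U_j$ by $Mu_j$ changes $T$ by at most $n$. So (1) becomes

$$
X=M\sum_{j=1}^n\Big(u_j-\frac12\Big)+f(M)+o_P(m\sqrt n).
$$

Now use (3) and the fact that $M/m\to1$ in probability:

$$
\frac{X-f(m)}{m\sqrt n}=\frac1{\sqrt n}\sum_{j=1}^n\Big(u_j-\frac12\Big)+\frac Y2+o_P(1).
$$

The first two terms on the right are independent. By the central limit theorem and Lemma 5, they converge to centred normal laws with variances $\frac1{12}$ and $\frac14$. Therefore

$$
\frac{X-f(m)}{m\sqrt n}\longrightarrow\mathcal N\Big(0,\frac13\Big)\quad\text{in distribution.} \tag{7}
$$

It remains to compute the two moments.

### The mean

Take expectations in (1), using (5), (6) and $\mathbb EK=\mathbb EM-1$:

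$$
\mathbb EX=\frac{(2n+9)\,\mathbb EM-5\,\mathbb EM^2+2n+1}{4}. \tag{8}
$$

As $\mathbb EM^r=B_{n+r}/B_n$, this is Kasraoui's exact formula [4]. By (2) it equals $\frac12nm-\frac54m^2+\frac12n+O(m)$, as claimed.

### The variance

By (2), (4) and (5),

$$
\operatorname{Var}T=\frac{nm^2}{12}+\frac{(n-5m)^2s^2}4+O(m^2).
$$

We have $T=(X-R)+\xi$. The term $X-R$ is a function of $(M,\pi)$, so it is uncorrelated with $\xi$. Subtracting $\mathbb E\xi^2$ gives

$$
\operatorname{Var}(X-R)=\frac{n^3}{\alpha^3}\Big(\frac\alpha{12}+\frac{(\alpha-5)^2}{4(\alpha+1)}-\frac1{36}\Big)+O(m^2). \tag{9}
$$

The bracket equals $\dfrac{3\alpha^2-22\alpha+56}{9(\alpha+1)}$. Since $nm=n^2/\alpha$, it suffices to show that $\operatorname{Var}R$ and $\operatorname{Cov}(X,R)$ are $O(nm)$.

Deleting an arc lowers the number of arcs by one. It raises $N$ by at most $2K$, because only $2K-1$ pairs of blocks involve one of the two new blocks. A given crossing survives all but two of the $A$ possible deletions. So Lemma 4, applied with $F=A$, $F=N$ and $F=\operatorname{cr}$, gives

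$$
\mathbb E[NA]=\mathbb E[A(A-1)],\qquad
\mathbb EN^2\le\mathbb E[A(N+2K)],\qquad
\mathbb E[NX]=\mathbb E[(A-2)X]. \tag{10}
$$

The first two relations give $\mathbb EN^2\le\mathbb EA^2+2n\,\mathbb EK$. As $\mathbb EN=\mathbb EA$ and $A=n-K$,

$$
\operatorname{Var}N\le\operatorname{Var}K+2n\,\mathbb EK=O(nm).
$$

Also $\mathbb E(R-N)^2=O(m^2)$ by Lemma 2 and (2). Hence $\operatorname{Var}R=O(nm)$.

With (9), this gives $\operatorname{Var}X=O(nm^2)$. By (2) and Cauchy–Schwarz, $\operatorname{Cov}(X,K)=O(m^2)$. The last relation in (10) says that $\operatorname{Cov}(X,N)=-\operatorname{Cov}(X,K)-2\,\mathbb EX$. Since $\mathbb E[R\mid\pi]=N+2K+\frac54$, we get

$$
\operatorname{Cov}(X,R)=\operatorname{Cov}(X,K)-2\,\mathbb EX=O(nm).
$$

This proves the variance formula.

In particular, $\mathbb EX=f(m)+O(n)$ and $\operatorname{Var}X\sim nm^2/3$. So (7) is the asserted central limit theorem, and Theorem 1 is proved. $\blacksquare$

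## Appendix. The dimension index and levels

The *dimension index* is $d=\sum_C(\max C-\min C+1)$, summed over the blocks of $\pi$. The number of *levels* $L$ is the number of $j$ such that $j$ and $j+1$ lie in the same block.

**Theorem 6.** *Both $d$ and $L$, normalised by their means and standard deviations, converge in distribution to $\mathcal N(0,1)$. Moreover,*

$$
\mathbb Ed=\frac{\alpha-2}{\alpha^2}n^2+n+O\Big(\frac n\alpha\Big),\qquad
\operatorname{Var}d=\frac{\alpha^2-7\alpha+17}{\alpha^3(\alpha+1)}n^3+O\Big(\frac{n^2}\alpha\Big),
$$

$$
\mathbb EL=(n-1)\frac{B_{n-1}}{B_n}\sim\log n,\qquad
\operatorname{Var}L=\mathbb EL+(n-1)(n-2)\frac{B_{n-2}}{B_n}-(\mathbb EL)^2\sim\log n .
$$

These are Theorems 1.2 and 1.1 of [1], with misprints corrected. There, $\mathbb Ed$ has denominator $\alpha$ and lacks the term $n$, and $\operatorname{Var}L$ has $n(n-1)$ in place of $(n-1)(n-2)$.

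*Proof for $d$.* Summing over cards $a$, put

$$
\delta_j=\sum_{a\notin\{w_1,\dots,w_{j-1}\}}\big(1-M\mathbf 1[w_j=a]\big),\qquad
\Delta=\sum_{j=1}^n\delta_j=\sum_C\min C-MK+nZ .
$$

Define $\delta'_j$ and $\Delta'$ in the same way with $\{w_{j+1},\dots,w_n\}$. This replaces $\min C$ by $n+1-\max C$. Adding the two identities gives

$$
d-Q=g(M)-\Delta-\Delta', \tag{11}
$$

where $g(x)=(n+2)x-2x^2$ and $Q=(n-2+2M)Z$.

Given $M$, the $\delta_j$ are martingale differences. If $k$ distinct cards have been drawn before step $j$, then $\delta_j$ has conditional variance $k(M-k)$. This is $Mk$ times the conditional probability that step $j$ draws a new card. Summing over $j$,

$$
\mathbb E\Delta^2=\mathbb E\Big[M\binom K2\Big]=\frac{m^3}2+O(m^2).
$$

By symmetry, $\Delta'$ has the same second moment. So $Q$, $\Delta$ and $\Delta'$ are all $o_P(m\sqrt n)$. By (3) and (11),

$$
\frac{d-g(m)}{m\sqrt n}=Y+o_P(1).
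$$

Also $\mathbb Ed=\mathbb Eg(M)+\mathbb EQ=nm-2m^2+n+O(m)$.

For the variance we need $\mathbb E[\Delta\Delta']$. Condition on $M$. If $i\ge j$, then $\mathbb E[\delta_j\mid w_j,\dots,w_n]=0$, so $\delta_j\delta'_i$ has mean zero. If $i<j$, expand $\delta_j\delta_i'$ over pairs of cards $a,b$. The mean of each term factors over the $n$ draws.

- The terms with $a=b$ have total mean $M(1-1/M)^n=\mathbb E[Z\mid M]$.
- If $a\ne b$, draws $i$ and $j$ each give a factor $-1/M$. Each draw between them gives $1-2/M$, and each other draw gives $1-1/M$. Summed over all $a\neq b$ and $i<j$, these means lie between $0$ and $nM/2$.

Hence $\mathbb E[\Delta\Delta']=\binom n2+O(nm)$. By (4) and (11),

$$
\operatorname{Var}(d-Q)=(n-4m)^2s^2+m^3+n^2+O(nm).
$$

Since $\mathbb E(Q-nZ)^2=O(m^2)$, we have $\operatorname{Var}Q=n^2+O(nm)$, and so $\operatorname{Var}d=O(nm^2)$. Since $\mathbb E[Q\mid\pi]=n+2+2K$, (2) gives $\operatorname{Cov}(d,Q)=2\operatorname{Cov}(d,K)=O(m^2)$. Therefore

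$$
\operatorname{Var}d=(n-4m)^2s^2+m^3+O(nm).
$$

This is the stated formula. It is asymptotic to $nm^2$, so the limit law follows. $\square$

*Proof for $L$.* We have $L=\#\{j\ge2:U_j=0\}$, which given $M$ is binomial with parameters $n-1$ and $1/M$. The exact moments follow from $\mathbb EM^{-r}=B_{n-r}/B_n$.

If $M\ge m/2$, then $|n/M-\alpha|\le2\alpha|Y|/\sqrt n$. Otherwise $|n/M-\alpha|\le n$, and this case has probability $O(n^{-3})$ because $\mathbb EY^6=O(1)$. Thus $\mathbb E(n/M-\alpha)^2\to0$.

It follows that $\mathbb EL$ and $\operatorname{Var}L$ are both $\alpha+o(1)$, and that the conditional mean and variance of $L$ are both $\alpha+o_P(1)$. A standardised binomial variable whose variance tends to infinity is asymptotically normal. Applying this given $M$ shows that $(L-\alpha)/\sqrt\alpha\to\mathcal N(0,1)$. $\square$
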